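\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Poles of arbitrary order for the nonlocal Hirota equation with nonzero boundary conditions: long-time asymptotics, blow-up and bounded solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reflectionless solutions of the reverse-space-time nonlocal Hirota equation with nonzero boundary conditions. Peng and Chen constructed those with simple or double poles and found the asymptotic state of one example. We solve the Riemann--Hilbert problem for any number $N$ of eigenvalue quartets of any orders. Under a nondegeneracy condition we obtain the long-time asymptotics uniformly in $x$, and a necessary and sufficient condition for boundedness. When both coefficients of the equation are nonzero, every solution with eigenvalues on the circle $|z|=q_0$ is unbounded, and so is every solution with generic eigenvalues. Apart from two exceptional values of the norming constants, these solutions blow up at infinitely many points, which we count up to a bounded error. Nevertheless, bounded global solutions exist. We construct them for every even $N$ from resonant eigenvalues off the circle, and show that $N=2$ is the least possible number.
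\end{abstract}

\noindent\emph{Key words:} Nonlocal Hirota equation; Riemann--Hilbert method; Nonzero boundary conditions; Higher-order poles; Long-time asymptotics; Blow-up.

\section{Introduction}

Ablowitz and Musslimani \cite{AM} showed that the AKNS system has nonlocal reductions that remain integrable. Inverse scattering with nonzero boundary conditions (NZBCs) was then developed for the nonlocal nonlinear Schr\"odinger (NLS) equation \cite{ALM} and for the nonlocal mKdV equation \cite{ZY}, in the latter case also for poles of higher order \cite{ZTY}. Nonlocal solitons need not be regular. Their collapse is studied in \cite{Yang,RS}, and a sufficient condition for regularity of reverse-time NLS solitons is given in \cite{THL}.

For local equations, a multiple pole splits at large times into solitons that separate logarithmically. See \cite{WO} for the mKdV equation, \cite{Ol,Sch} for the NLS equation, and \cite{CF,ZL} for the Hirota equation. Double and triple poles of the local Hirota equation with NZBCs are treated in \cite{WWH}.

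Cen, Correa and Fring \cite{CCF} introduced the nonlocal Hirota equation
\begin{equation}\label{orig}
q_t+\delta\left[q_{xx}-2q^2q^*(-x,-t)\right]+\beta\left[q_{xxx}-6qq^*(-x,-t)q_x\right]=0,\qquad \delta,\beta\in\mathbb R .
\end{equation}
Its solitons on the zero background are studied in \cite{CCF,ZZZX}. The closest work to ours is that of Peng and Chen \cite{PC}, who imposed $q\to q_\pm e^{2\delta q_0^2t}$ as $x\to\pm\infty$, with $q_+=q_-$ and $|q_\pm|=q_0>0$. Write $q=q_-e^{2\delta q_0^2t}\tilde q(q_0x,q_0^3t)$, drop the tilde and rename $\delta/q_0$ as $\delta$. Their problem becomes
\begin{equation}\label{eq}
\begin{gathered}
q_t+\delta\left[q_{xx}-2q^2r+2q\right]+\beta\left[q_{xxx}-6qrq_x\right]=0,\\
r(x,t)=q^*(-x,-t),\qquad \lim_{x\to\pm\infty}q=1 .
\end{gathered}
\end{equation}
Using a Riemann--Hilbert (RH) problem, they obtained determinant formulas for $N$ simple or $N$ double poles. They also computed the asymptotic state of one double-pole solution with $\delta=0$. Whether the solutions exist for all time is not discussed there.

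We prove the following.
\begin{enumerate}
\item A determinant formula holds for any eigenvalues $z_1,\dots,z_N$ of any orders $m_1,\dots,m_N$ (Theorem \ref{thm:formula}).
\item Under a nondegeneracy condition, the long-time asymptotics are explicit and uniform in $x$, even when velocities coincide (Theorem \ref{thm:asym}). This yields an exact criterion for boundedness (Theorem \ref{thm:crit}).
\item Let $\beta\delta\ne0$. If the eigenvalues lie on the unit circle, or are generic, the solution is unbounded. If moreover no norming constant equals $\pm i$, the number of blow-up points with $T_0\le t\le T$ is
\[
\frac{2T}{\pi}\sum_{j=1}^Nm_j|\omega_j|+O(1),
\]
with explicit frequencies $\omega_j\ne0$ (Theorem \ref{thm:blow}, Corollary \ref{cor}). In particular, every example with $\delta\neq0$ in \cite{PC} blows up in finite time.
\item For every $\delta\ne0$, every $\beta$ and every even $N$, there are bounded global nonconstant solutions (Theorem \ref{thm:exist}). For $\beta\delta\ne0$ there are none with $N=1$, whatever the order of the pole.
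\end{enumerate}
The tools behind the first item are known: the dressing argument \cite{FT} and determinants of finite-rank operators \cite{Po,ADM}. The logarithmic splitting in the second item is the phenomenon of \cite{WO,Ol,Sch}. To our knowledge, the last two items have no earlier counterpart for \eqref{eq}.

Section 2 describes the discrete spectrum, and Section 3 solves the inverse problem. Section 4 gives the long-time asymptotics. Section 5 treats boundedness and blow-up, and Section 6 constructs bounded solutions. Section 7 concludes.

\section{Spectral analysis under NZBCs}

\subsection{Lax pair and Jost solutions}

Let $\sigma_2,\sigma_3$ be the Pauli matrices and $Q=\left(\begin{smallmatrix}0&q\\ r&0\end{smallmatrix}\right)$. The differential equation in \eqref{eq} is the $(1,2)$ entry of the compatibility condition of $\Psi_x=U\Psi$, $\Psi_t=V\Psi$ \cite{CCF,PC}, where
\begin{equation}\label{lax}
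\begin{gathered}
U=-i\lambda\sigma_3+Q,\\
V=-4i\beta(\lambda^3\sigma_3+\lambda^2R_1+\lambda R_2+R_3)+2\delta(\lambda^2\sigma_3+\lambda R_1+R_2)-\delta\sigma_3,\\
R_1=iQ,\qquad R_2=\tfrac12\sigma_3(qr-Q_x),\qquad R_3=\tfrac i4\left([Q_x,Q]-Q_{xx}+2qrQ\right).
\end{gathered}
\end{equation}
Put
\[
\lambda=\tfrac12(z+z^{-1}),\quad k=\tfrac12(z-z^{-1}),\quad u=2i\delta\lambda+\beta(4\lambda^2+2),\quad \theta=k(x+ut),\quad \eta=-2i\theta .
\]
For a function $F$ we write $\check F(x,t,z)=F(-x,-t,-z^*)^*$. Then $\check\eta=-\eta$.

We recall the following from \cite[Section 2]{PC}. The Jost solutions satisfy $\Psi_\pm\sim(I+\sigma_2/z)e^{-i\theta\sigma_3}$ as $x\to\pm\infty$. The columns $\Psi_{-1},\Psi_{+2}$ and the coefficient $s_{22}=\mathrm{Wr}(\Psi_{-1},\Psi_{+2})/(1-z^{-2})$ are analytic in $D_+=\{\im z>0\}$. The symmetries are $\Psi_\pm(z)=z^{-1}\Psi_\pm(1/z)\sigma_2$ and
\begin{equation}\label{sym}
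\Psi_{-1}=i\sigma_2\check\Psi_{+2},\qquad \Psi_{+2}=-i\sigma_2\check\Psi_{-1},\qquad \check s_{22}=s_{22}.
\end{equation}

\subsection{Discrete spectrum with poles of arbitrary order}

\begin{proposition}\label{prop:b}
Let $\zeta\in D_+$ be a zero of $s_{22}$ of order $m$. Then $-\zeta^*$ is a zero of the same order. Near each of them there is an analytic function $b(z)$, independent of $x$ and $t$, such that near $\zeta$
\[
\Psi_{+2}=b\Psi_{-1}+O((z-\zeta)^m),\qquad b(z)\,b(-z^*)^*=-1+O((z-\zeta)^m),
\]
and likewise near $-\zeta^*$. In particular $\re\zeta\neq0$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{sym}. Fix a point $(x_0,t_0)$ and a component of $\Psi_{-1}(x_0,t_0,\zeta)$ that is nonzero. Let $b(z)$ be the ratio of that component of $\Psi_{+2}$ to that of $\Psi_{-1}$ at $(x_0,t_0)$. The Wronskian vanishes to order $m$, so $\Psi_{+2}-b\Psi_{-1}=O((z-\zeta)^m)$ at $(x_0,t_0)$. This difference solves the Lax pair, so the estimate holds at every point.

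By \eqref{sym}, modulo $(z-\zeta)^m$ we have $\Psi_{-1}\equiv i\sigma_2\check b\check\Psi_{-1}=-\check b\Psi_{+2}\equiv-\check bb\Psi_{-1}$. If $\zeta=-\zeta^*$, this would give $|b(\zeta)|^2=-1$.
\end{proof}

For $m=2$, the numbers $b(\zeta),b'(\zeta)$ are the constants $b[\zeta],d[\zeta]$ of \cite{PC}. Proposition \ref{prop:b} motivates the following definition, on which the rest of the paper is based.

\emph{Admissible data} consist of distinct points $z_1,\dots,z_N$ of the open first quadrant, orders $m_j\ge1$ that satisfy the theta condition
\begin{equation}\label{theta}
\prod_{j=1}^N|z_j|^{m_j}=1,
\end{equation}
and, near each $z_j$, a polynomial $b(z)$ of degree less than $m_j$ with $b(z_j)\neq0$.

Put $\zeta_j=z_j$, $\zeta_{N+j}=-z_j^*$ and $m_{N+j}=m_j$. We call $\zeta_j$ and $\zeta_{N+j}$ \emph{mirror} points. Near $\zeta_{N+j}$ define $b(z)=-1/b(-z^*)^*$. The reflectionless trace formula becomes a definition:
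\[
s_{22}(z)=\prod_{j=1}^{2N}\Bigl(\frac{z-\zeta_j}{z-1/\zeta_j}\Bigr)^{m_j},\qquad f=\frac{b}{s_{22}} .
\]
Then $\check s_{22}=s_{22}$. Condition \eqref{theta} says that $\prod_j\zeta_j^{2m_j}=1$, and hence $s_{22}(1/z)=1/s_{22}(z)$.

\subsection{Velocities and frequencies}

Write $k(\zeta_j)=p_j+i\kappa_j$, so that $\kappa_j>0$. There are unique real numbers $v_j,\omega_j$ with
\[
k(\zeta_j)\bigl(v_j+u(\zeta_j)\bigr)=\omega_j .
\]
Multiplying by $k(\zeta_j)^*$ and taking imaginary parts gives
\begin{equation}\label{omega}
\omega_j=-\frac{2|k|^2}{\kappa_j}\,\re\lambda\,(\delta+4\beta\im\lambda)\Big|_{z=\zeta_j}.
\end{equation}
Put $\xi_j=x-v_jt$ and $\ell_j=-2i\,\partial_z[k(v_j+u)]_{z=\zeta_j}$. Then
\begin{equation}\label{eta}
\eta_j:=\eta(\zeta_j)=-2ik(\zeta_j)\xi_j-2i\omega_jt,\qquad \eta'(\zeta_j)=\ell_jt-2ik'(\zeta_j)\xi_j .
\end{equation}
Passing to the mirror point preserves $\kappa_j,v_j$, changes the signs of $p_j,\omega_j$, and sends $\eta_j,\ell_j$ to $\eta_j^*,-\ell_j^*$.

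On the unit circle, with $z_j=e^{i\vartheta_j}$ and $0<\vartheta_j<\pi/2$, we have $p_j=0$ and
\begin{equation}\label{circle}
\begin{gathered}
v_j=-\beta(4\cos^2\vartheta_j+2),\qquad \omega_j=-\delta\sin2\vartheta_j,\\
\ell_j=4e^{-i\vartheta_j}\left(\delta\cos2\vartheta_j+4i\beta\sin^2\vartheta_j\cos\vartheta_j\right).
\end{gathered}
\end{equation}

\section{Inverse scattering problem: poles of arbitrary order}

\subsection{The Riemann--Hilbert problem}

In the reflectionless case, the matrix $(\Psi_{-1},\Psi_{+2}/s_{22})e^{i\theta\sigma_3}$ leads to the following problem. For $m_j=1$ or $2$, condition (iii) is the pole condition of \cite{PC}.

\medskip\noindent\textbf{Riemann--Hilbert Problem.} \emph{Find a $2\times2$ matrix $M=(M_1,M_2)$, rational in $z$ and with no poles other than $0,\zeta_j,1/\zeta_j$, such that}
\begin{enumerate}
\item[(i)] $M=I+M^{(1)}/z+O(z^{-2})$ \emph{as} $z\to\infty$;
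\item[(ii)] $M(z)=z^{-1}M(1/z)\sigma_2$;
\item[(iii)] $M_1$ \emph{and} $M_2-fe^\eta M_1$ \emph{are analytic at each} $\zeta_j$.
\end{enumerate}

Write $\langle F\rangle=\sum_j\Res_{s=\zeta_j}if(s)e^{\eta(s)}F(s)$. Expanding $M_2$ in partial fractions and using (ii), we see that the problem is equivalent to
\begin{equation}\label{sys}
M_2(z)=\binom{-i/z}{1}-i\Bigl\langle\frac{M_1(s)}{z-s}\Bigr\rangle,\qquad
M_1(z)=\binom{1}{i/z}+\Bigl\langle\frac{M_1(s)}{1-zs}\Bigr\rangle .
\end{equation}
This is a linear system for the Taylor coefficients of $M_1$ at $\zeta_j$ of orders $0\le a<m_j$. For $\nu=0,\pm1$ define symmetric matrices of size $\sum_{j=1}^{2N}m_j$ by
\[
(G_\nu)_{(h,a),(j,a')}=\frac{\partial_z^a\partial_s^{a'}}{a!\,a'!}\frac{(zs)^\nu}{1-zs}\bigg|_{z=\zeta_h,\ s=\zeta_j},\qquad
H_{(j,a),(j,a')}=\Res_{s=\zeta_j}(s-\zeta_j)^{a+a'}ife^{\eta},
\]
where $H$ is block diagonal. Put
\[
\tau_\nu(x,t)=\det(I-G_\nu H).
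\]
The matrix of the system \eqref{sys} is $I-G_0H$. So where $\tau_0\ne0$ the RH problem has exactly one solution. At such points the \emph{homogeneous} problem, in which (i) is replaced by $M=O(1/z)$, has only the zero solution.

\subsection{Expansion of the determinants}

Let $A(z,s)=(z-s)^2/(1-zs)^2$ and $A_{hj}=A(\zeta_h,\zeta_j)$. Define the nonzero constants
\[
c_j=\lim_{s\to\zeta_j}\frac{(s-\zeta_j)^{m_j}f(s)}{i(1-s^2)},\qquad
c_{jl}=(-1)^{l-1}\frac{(l-1)!}{(m_j-l)!}\,\frac{c_j}{(1-\zeta_j^2)^{2l-2}}\quad(1\le l\le m_j).
\]
For $n=(n_1,\dots,n_{2N})$ write $\zeta^{n}=\prod_j\zeta_j^{n_j}$ and $d_j=n_j(m_j-n_j)$.

\begin{proposition}\label{prop:exp}
We have
\[
\tau_\nu=\sum_{0\le n_j\le m_j}\zeta^{2\nu n}P_{\nu,n}\exp\Bigl(\sum_jn_j\eta_j\Bigr).
\]
Here $P_{\nu,n}$ is a polynomial in the $z$-derivatives of $\eta$ at the points $\zeta_j$, of degree at most $d_j$ in those taken at $\zeta_j$. The part of $P_{\nu,n}$ that has degree exactly $d_j$ for every $j$ is
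\begin{equation}\label{top}
\prod_{h<j}A_{hj}^{n_hn_j}\prod_j\prod_{l=1}^{n_j}c_{jl}\,\eta'(\zeta_j)^{m_j+1-2l}.
\end{equation}
\end{proposition}

\begin{proof}
Fredholm's expansion and Cauchy's determinant formula give
\[
\tau_\nu=\sum_n\frac1{\prod_jn_j!}\Res\ \prod_{a<a'}A(s_a,s_{a'})\prod_a\frac{s_a^{2\nu}f(s_a)e^{\eta(s_a)}}{i(1-s_a^2)},
\]
where the residue is taken at $\zeta_j$ in $n_j$ of the variables. Write those variables as $\zeta_j+\varsigma_{ja}$. The integrand equals
\[
\Phi(\varsigma)\prod_j\Bigl[\prod_{a<a'}(\varsigma_{ja}-\varsigma_{ja'})^2\prod_a\varsigma_{ja}^{-m_j}e^{\eta(\zeta_j+\varsigma_{ja})}\Bigr],
\]
where $\Phi$ is analytic at $0$, is independent of $x,t$, and satisfies
\[
\Phi(0)=\zeta^{2\nu n}\prod_{h<j}A_{hj}^{n_hn_j}\prod_jc_j^{n_j}(1-\zeta_j^2)^{-n_j(n_j-1)}.
\]
By homogeneity, only the Taylor terms of $\Phi\prod e^{\eta}$ of degree $n_j(m_j-1)-n_j(n_j-1)=d_j$ in the $j$th group of variables contribute. This proves the degree bound, and shows that terms with $n_j>m_j$ vanish.

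The top-degree part arises from $\Phi(0)\prod e^{\eta'(\zeta_j)\varsigma_{ja}}$. For one group of $n$ variables, with $L=\eta'(\zeta_j)$ and $m=m_j$, the residue divided by $n!$ is the Hankel determinant
\[
\det\Bigl[\frac{L^{m-1-a-a'}}{(m-1-a-a')!}\Bigr]_{a,a'=0}^{n-1}=(-1)^{n(n-1)/2}L^{n(m-n)}\prod_{a=0}^{n-1}\frac{a!}{(m-1-a)!}.
\]
To evaluate it, take out the powers of $L$ and the factor $1/(m-1-a)!$ from row $a$. Column $a'$ is then a monic polynomial of degree $a'$ in $m-1-a$, so a Vandermonde determinant remains. Multiplying over $j$ gives \eqref{top}.
\end{proof}

\subsection{The solution formula}

\begin{theorem}\label{thm:formula}
For any admissible data,
\[
q=\frac{\tau_1}{\tau_0}
\]
solves \eqref{eq} wherever $\tau_0\neq0$. The limits as $x\to\pm\infty$ are uniform for bounded $t$, and
\begin{equation}\label{qr}
q^*(-x,-t)=r(x,t)=\frac{\tau_{-1}}{\tau_0},\qquad qr=1-\partial_x^2\log\tau_0 .
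\end{equation}
\end{theorem}

\begin{proof}
\emph{Formulas and limits.} Define $q=iM^{(1)}_{12}$ and $r=-iM^{(1)}_{21}$. Let $e_0,e_{-1}$ be the vectors of Taylor coefficients of $1$ and $1/z$. Let $S=H(I-G_0H)^{-1}$, which is symmetric. From \eqref{sys},
\[
q=1+e_0^TSe_0,\qquad r=1-e_{-1}^TSe_{-1},\qquad M^{(1)}_{11}=-e_{-1}^TSe_0 .
\]
Since $G_1=G_0-e_0e_0^T$ and $G_{-1}=G_0+e_{-1}e_{-1}^T$, we get $q=\tau_1/\tau_0$ and $r=\tau_{-1}/\tau_0$. In Proposition \ref{prop:exp}, the term $n=0$ dominates as $x\to-\infty$, and the term $n=(m_j)$ dominates as $x\to+\infty$. Both have nonzero constant coefficients. So $q\to1$ at both ends, by \eqref{theta}.

\emph{The Lax pair.} Let $\Psi=Me^{-i\theta\sigma_3}$. Condition (iii) says that $\Psi_1$ and $\Psi_2-f\Psi_1$ are analytic at $\zeta_j$, and $f$ does not depend on $x$ or $t$. Hence
\[
(\Psi_x-U\Psi)e^{i\theta\sigma_3}=M_x-ikM\sigma_3-UM
\]
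satisfies (iii). It satisfies (ii), since $\lambda$ is even and $k$ is odd under $z\mapsto1/z$. It is $O(1/z)$ at infinity, by the choice of $q$ and $r$. It therefore solves the homogeneous problem, and $\Psi_x=U\Psi$.

It follows that $R=M\sigma_3M^{-1}$ satisfies $R_x=[U,R]$ and $R^2=I$. These two relations determine the expansion $R=\sigma_3+R_1/\lambda+R_2/\lambda^2+R_3/\lambda^3+\cdots$ at $z=\infty$, and give the coefficients in \eqref{lax}. Since $\theta_t=4\beta\lambda^3+2i\delta\lambda^2-i\delta+O(1/\lambda)$, we have $V=-i\theta_tR+O(1/\lambda)$. So $M_t-i\theta_tM\sigma_3-VM$ also solves the homogeneous problem, and $\Psi_t=V\Psi$. Compatibility gives the differential equation in \eqref{eq}.

\emph{The reduction.} Put $\tilde M=\sigma_2\check M\sigma_2s_{22}^{\sigma_3}$. Its columns are $\tilde M_1=i\sigma_2s_{22}\check M_2$ and $\tilde M_2=-i\sigma_2\check M_1/s_{22}$. It satisfies (i), and it satisfies (ii) because $s_{22}(1/z)=1/s_{22}(z)$. Since $\check b=-1/b$, condition (iii) for $M$ gives $\check M_2=-e^{-\eta}\check M_1/(bs_{22})+E$, with $E$ analytic at $\zeta_j$. Hence $\tilde M_1$ is analytic there, and so is $\tilde M_2-fe^\eta\tilde M_1=-i\sigma_2be^\eta E$.

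By uniqueness, $\tilde M=M$ on the dense set where $\tau_0(x,t)\tau_0(-x,-t)\ne0$. The $1/z$ term of the $(1,2)$ entry gives $q(x,t)=r^*(-x,-t)$. After clearing denominators, this identity extends to all $(x,t)$ by continuity.

\emph{The product $qr$.} Let $D$ be the matrix of multiplication by $\eta_x=-i(z-1/z)$ on Taylor coefficients, so that $H_x=HD$. The identity
\[
\frac{-i(z-z^{-1}+s-s^{-1})}{1-zs}=i(z^{-1}+s^{-1})
\]
gives $DG_0+G_0D^T=i(e_{-1}e_0^T+e_0e_{-1}^T)$. Therefore
\[
\partial_x\log\tau_0=-\tr(DG_0S)=-ie_{-1}^TSe_0=iM^{(1)}_{11}.
\]
The $1/z$ term in the $(1,1)$ entry of $M_x=UM+ikM\sigma_3$ is $\partial_xM^{(1)}_{11}=i(qr-1)$. This proves \eqref{qr}.
\end{proof}

For each $t$, the function $\tau_0(\cdot,t)$ is entire and not identically zero. By \eqref{qr}, each of its zeros is a double pole of $qr$. Thus no real zero $(x_0,t_0)$ of $\tau_0$ is removable: either $q(\cdot,t_0)$ has a pole at $x_0$, or $q(\cdot,-t_0)$ has a pole at $-x_0$. We call these zeros \emph{blow-up points}. They form a set symmetric under $(x,t)\mapsto(-x,-t)$, and a bounded solution has none.

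\section{Long-time asymptotic states}

In Sections 4 and 5 we assume the nondegeneracy condition
\begin{equation}\label{nd}
\ell_j\ne0\quad\text{whenever } m_j\ge2 .
\end{equation}
By \eqref{circle}, it holds automatically on the unit circle when $\beta\neq0$. Define
\[
W_{jl}=c_{jl}(\ell_jt)^{m_j+1-2l}e^{\eta_j},\qquad T_n=\prod_{h<j}A_{hj}^{n_hn_j}\prod_j\prod_{l=1}^{n_j}W_{jl},
\]
where a zeroth power is read as $1$. Up to constant factors, $|W_{jl}|$ equals $e^{2\kappa_j(x-X_{jl}(t))}$, where
\[
X_{jl}(t)=v_jt+\chi_{jl}\log|t|,\qquad \chi_{jl}=\frac{2l-m_j-1}{2\kappa_j}.
\]
The distinct curves among the $X_{jl}$ are called \emph{tracks}.

Fix a track $X=vt+\chi\log|t|$ and the sign of $t$. Its \emph{cluster} $\mathcal C$ is the set of $j$ such that $X_{jl}=X$ for some $l$. Let $n^X_j$ be the number of $l$ with $X_{jl}(t)<X(t)$ for large $|t|$. Both $\mathcal C$ and $n^X$ are mirror symmetric. For $j\in\mathcal C$ and $x=X(t)+y$, formula \eqref{eta} gives
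\begin{equation}\label{w}
w_j:=W_{j,n_j^X+1}\prod_{h\ne j}A_{hj}^{n_h^X}=C_je^{-2ik(\zeta_j)y-2i\varphi_j},\qquad \varphi_j(t)=\omega_jt+p_j\chi\log|t|.
\end{equation}
The constants $C_j\ne0$ are determined by this identity and depend on the sign of $t$. Put
\[
F_\nu(y,\varphi)=\sum_{J\subset\mathcal C}\ \prod_{h<j\in J}A_{hj}\prod_{j\in J}\zeta_j^{2\nu}w_j,\qquad
\Lambda(y)=1+\exp\Bigl(2y\sum_{j\in\mathcal C}\kappa_j\Bigr).
\]
These $F_\nu$ have the form of the determinants $\tau_\nu$ for simple poles at $\zeta_j$, $j\in\mathcal C$.

\begin{theorem}\label{thm:asym}
There is $\gamma>0$ such that, for every track $X$ and $\nu=0,\pm1$,
\begin{equation}\label{asym}
\tau_\nu=\zeta^{2\nu n^X}T_{n^X}\Bigl[F_\nu(y,\varphi(t))+O(|t|^{-\gamma})\Lambda(y)\Bigr],\qquad t\to\pm\infty .
\end{equation}
The estimate is uniform over all $x=X(t)+y$ that are at least as close to $X(t)$ as to any other track. Hence, for each $\epsilon>0$,
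\[
q=\zeta^{2n^X}\frac{F_1}{F_0}+O(|t|^{-\gamma})\quad\text{wherever }|F_0|\ge\epsilon\Lambda .
\]
If $v_1,\dots,v_N$ are distinct, $|t|^{-\gamma}$ may be replaced by $|t|^{-1}\log|t|$. For bounded $y$, the first derivatives in $y$ and $t$ of the remainder in \eqref{asym} obey the same bound.
\end{theorem}

\begin{proof}
Let $\hat T=\prod_{j,l}\max(1,|W_{jl}|)$. In the quotient $|T_n|/\hat T$, each $W_{jl}$ that occurs in $T_n$ contributes $\min(1,|W_{jl}|)$. Each one that does not occur contributes $\min(1,|W_{jl}|^{-1})$.

\emph{Step 1.} The derivatives of $\eta$ at $\zeta_j$ are linear forms in $\xi_j$ and $t$. By Proposition \ref{prop:exp} and \eqref{eta}, the $n$th term of $\tau_\nu$ equals $\zeta^{2\nu n}T_n(1+\varrho_n)$. Here $|\varrho_n|$ is bounded by a constant times a finite sum of nonconstant monomials in the quantities $(1+|\xi_j|)/|t|$, for those $j$ with $0<n_j<m_j$.

For such $j$, the product $T_n$ contains $W_{j1}$ and omits $W_{jm_j}$. Therefore
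\[
|T_n|\le C\hat T\prod_{j:\,0<n_j<m_j}\min\bigl(1,|t|^{m_j-1}e^{-2\kappa_j|\xi_j|}\bigr).
\]
The $j$th factor times $(1+|\xi_j|)^a$ is $O(\log^a|t|)$, uniformly in $\xi_j$. Hence, uniformly for $x\in\mathbb R$,
\[
\tau_\nu=\sum_n\zeta^{2\nu n}T_n+O\bigl(\hat T\,|t|^{-1}\log|t|\bigr).
\]

\emph{Step 2.} Let $x$ be as in the statement. If $X_{jl}\ne X$, then $x$ and $X$ lie on the same side of $X_{jl}$, and
\[
|x-X_{jl}|\ge\tfrac12|X-X_{jl}|\ge c\log|t| .
\]
So $\hat T$ is comparable to $|T_{n^X}|\Lambda(y)$. The terms with $n=n^X+\mathbf 1_J$, $J\subset\mathcal C$, add up to $\zeta^{2\nu n^X}T_{n^X}F_\nu$. Every other $T_n$ either contains a $W_{jl}$ whose track lies to the right of $X$, or omits one whose track lies to the left. It is therefore $O(\hat Te^{-2\kappa_j|x-X_{jl}|})=O(\hat T|t|^{-\gamma})$. This proves \eqref{asym}.

If the velocities are distinct, then either $|X-X_{jl}|\ge c|t|$ or $|X-X_{jl}|\ge\kappa_j^{-1}\log|t|$. The discarded terms are then $O(\hat T/|t|)$.

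Finally, let $y$ and $t$ have imaginary parts of size at most $1$, and read $\log|t|$ as $\log(\pm t)$. All the bounds above change only by bounded factors. Cauchy's estimates give the claim about derivatives.
\end{proof}

As an example, take $N=1$, $m_1=2$, $z_1=e^{i\pi/4}$, $b(z_1)=1$, $\delta=0$ and $\beta=1$. Then $c_1=-2(1+i)$, $\ell_1=4(1+i)$ and $A_{12}=\frac12$. The tracks are $-4t\pm\frac{\sqrt2}2\log|t|$. On the right-hand track, for $t>0$, we find $w_1=w_2=\frac i8e^{\sqrt2y}$. Hence
\[
|q|^2\to\frac{(128-e^{2\sqrt2y})^2}{(128+e^{2\sqrt2y})^2+512e^{2\sqrt2y}},
\]
which is the profile computed for this case in \cite[Section 4.4]{PC}.

\section{Boundedness and blow-up}

\subsection{A criterion for boundedness}

For a track $X$, let $\mathbb T_X$ be the closure in $(\mathbb R/\pi\mathbb Z)^{\mathcal C}$ of
\[
\{(\omega_ja+p_j\chi a')_{j\in\mathcal C}:a,a'\in\mathbb R\}.
\]
We take the constants $C_j$ that belong to $t>0$.

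\begin{theorem}\label{thm:crit}
The solution $q$ is bounded on $\mathbb R^2$ if and only if $\tau_0$ has no real zero and, for every track $X$, the function $F_0$ has no zero on $\mathbb R\times\mathbb T_X$.
\end{theorem}

\begin{proof}
Suppose the conditions hold. For large $|y|$ the quotient $|F_0|/\Lambda$ is bounded below, so by compactness it is bounded below on $\mathbb R\times\mathbb T_X$. By Theorem \ref{thm:asym}, $q$ and $r$ are bounded for $t\ge T_0$. Then $q$ is bounded for $t\le-T_0$ by the reduction. It is bounded for $|t|\le T_0$ by Theorem \ref{thm:formula}.

Conversely, let $q$ be bounded. Then $\tau_0$ has no real zero, and $\partial_x^2\log|\tau_0|$ is bounded by \eqref{qr}.

We claim that every $\varphi\in\mathbb T_X$ is a limit point of $\varphi(t)$ as $t\to\infty$. Fix $a,a'$ and $\epsilon>0$. Linear flows on a torus are recurrent, so there are arbitrarily large $t'$ with $(p_j\chi\log t')$ within $\epsilon$ of $(p_j\chi a')$. They are also almost periodic, so there is $L$ such that every interval $[t',t'+L]$ contains a $t$ with $(\omega_jt)$ within $\epsilon$ of $(\omega_ja)$. Since $\log t-\log t'\to0$ as $t'\to\infty$, the claim follows.

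Choose times $t\to\infty$ with $\varphi(t)\to\varphi$. The functions $y\mapsto\log|\tau_0/T_{n^X}|$ have uniformly bounded second derivatives, because $\log|T_{n^X}|$ is affine in $y$. They converge pointwise to $\log|F_0(y,\varphi)|$, which is finite for large $|y|$. Being bounded at two distant points, they are uniformly bounded between those points. Hence $F_0(y,\varphi)\neq0$ for all $y$.
\end{proof}

\subsection{Blow-up along a simple track}

Call a track \emph{simple} if its cluster is one mirror pair $\{j,N+j\}$. For such a track, $F_0=1+w+w'+Aww'$, where $w=w_j$, $w'=w_{N+j}$, $\varphi_{N+j}=-\varphi_j$ and
\[
A=A_{j,N+j}=\Bigl(\frac{2\re z_j}{1+|z_j|^2}\Bigr)^2\in(0,1).
\]
The inequality $A<1$ is the source of the blow-up.

\begin{proposition}\label{prop:pair}
On a simple track, $F_0$ has a zero $(y,\varphi_j)\in\mathbb R\times(\mathbb R/\pi\mathbb Z)$. If $b(z_j)\ne\pm i$, it has exactly two, and its real Jacobian is nonzero at both.
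\end{proposition}

\begin{proof}
Write $b_0=b(z_j)$ and $ib_0=e^{\rho+i\alpha}$, with $\rho,\alpha$ real. From $\check s_{22}=s_{22}$ and $b(-z_j^*)=-1/b_0^*$ we get $c_{N+j}=(-1)^{m_j}c_j^*/b_0^{*2}$. Also $\ell_{N+j}=-\ell_j^*$ and $A(-z^*,-s^*)=A(z,s)^*$. So \eqref{w} gives $w'=-w^*/b_0^{*2}=w^*e^{-2\rho+2i\alpha}$. We may therefore write
\[
w=A^{-1/2}e^{Y+i\alpha}e^{\rho+i\psi},\qquad w'=A^{-1/2}e^{Y+i\alpha}e^{-\rho-i\psi},
\]
with real $Y=2\kappa_jy+\text{const}$ and $\psi=-2(p_jy+\varphi_j)+\text{const}$. Then $F_0=2A^{-1/2}e^{Y+i\alpha}g$, where
\[
g(Y,\psi)=\sqrt A\cosh(Y+i\alpha)+\cosh(\rho+i\psi).
\]
The equation $g=0$ reads
\begin{equation}\label{zero}
\cosh\rho\cos\psi=-\sqrt A\cosh Y\cos\alpha,\qquad \sinh\rho\sin\psi=-\sqrt A\sinh Y\sin\alpha .
\end{equation}
The Jacobian of $g$ is
\[
\mathcal J=\sqrt A\,(\sinh Y\cos\alpha\sinh\rho\cos\psi+\cosh Y\sin\alpha\cosh\rho\sin\psi).
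\]

If $\rho\ne0$, eliminating $\psi$ gives
\[
\frac{A\cosh^2Y\cos^2\alpha}{\cosh^2\rho}+\frac{A\sinh^2Y\sin^2\alpha}{\sinh^2\rho}=1 .
\]
The left side is less than $1$ at $Y=0$ and increases strictly to infinity with $|Y|$. So there are two solutions $Y=\pm Y_0\neq0$, each with one $\psi$ modulo $2\pi$. At these points
\[
\mathcal J=-A\sinh Y\cosh Y(\cos^2\alpha\tanh\rho+\sin^2\alpha\coth\rho)\ne0.
\]

If $\rho=0$ and $\sin\alpha\ne0$, then \eqref{zero} says $Y=0$ and $\cos\psi=-\sqrt A\cos\alpha$. There are again two solutions, and $\mathcal J=\sqrt A\sin\alpha\sin\psi\ne0$.

The remaining case $\rho=\sin\alpha=0$ is $b_0=\pm i$. The same two points are then zeros.
\end{proof}

\begin{theorem}\label{thm:blow}
\begin{enumerate}
\item[(a)] Suppose that some track $X_{jl}$ is simple and $(\omega_j,p_j\chi_{jl})\ne(0,0)$. Then $q$ is unbounded. If also $b(z_j)\ne\pm i$, there are infinitely many blow-up points within a bounded distance of this track.
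\item[(b)] Suppose that $v_1,\dots,v_N$ are distinct, and that $\omega_j\ne0$ and $b(z_j)\ne\pm i$ for all $j$. Then, for $T_0$ large, the number of blow-up points with $T_0\le t\le T$ is
\begin{equation}\label{count}
\frac{2T}\pi\sum_{j=1}^Nm_j|\omega_j|+O(1),\qquad T\to\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $\mathbb T_X$ is the whole circle $\{(\varphi,-\varphi)\}$. So $q$ is unbounded by Theorem \ref{thm:crit} and Proposition \ref{prop:pair}.

For large $t$, the phase $\varphi_j(t)$ is strictly monotone and unbounded, so $(Y,\psi)$ serve as coordinates near the track. For bounded $Y$, Theorem \ref{thm:asym} says that $\tau_0$ is a nonvanishing multiple of $g(Y,\psi)+o(1)$. If $b(z_j)\ne\pm i$, each zero of $g$ has local degree $\pm1$. Hence $\tau_0$ vanishes near every sufficiently distant $2\pi$-translate of it.

(b) All tracks are simple. Since $|F_0|\ge c\Lambda$ for large $|y|$, all zeros of $\tau_0$ with $t\ge T_0$ lie within a bounded distance of a track. Since $\varphi_j'(t)\to\omega_j\ne0$, the remainder in \eqref{asym} tends to zero in $C^1$ as a function of $(Y,\psi)$. So $\tau_0$ has exactly one zero near each zero of $g$, and no others. There are two per period $\pi$ of $\varphi_j$. The track $X_{jl}$ therefore carries
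\[
\frac2\pi\bigl(|\omega_j|T+\operatorname{sgn}(\omega_j)\,p_j\chi_{jl}\log T\bigr)+O(1)
\]
zeros. Since $\sum_l\chi_{jl}=0$, summing over $l$ and $j$ gives \eqref{count}.
\end{proof}

Let $\delta\ne0$. If $p_j=0$, then $|z_j|=1$ and $\omega_j\ne0$. So, by \eqref{omega}, the condition $(\omega_j,p_j\chi_{jl})\ne(0,0)$ fails only when $2l=m_j+1$ and $\delta+4\beta\im\lambda(z_j)=0$.

\begin{corollary}\label{cor}
Let $\beta\delta\ne0$, and let the orders $m_j$ be arbitrary.
\begin{enumerate}
\item[(a)] If $z_j=e^{i\vartheta_j}$ for all $j$, then $q$ is unbounded for every choice of $b$. This includes all data with $N=1$. If no $b(z_j)$ equals $\pm i$, the count \eqref{count} holds and equals
\[
\frac{2|\delta|T}{\pi}\sum_{j=1}^Nm_j\sin2\vartheta_j+O(1).
\]
\item[(b)] There is an open dense set of admissible $(z_1,\dots,z_N)$, of full measure, on which $q$ is unbounded for every $b$, and \eqref{count} holds whenever no $b(z_j)$ equals $\pm i$.
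\item[(c)] If an $N$-double-pole solution satisfying \eqref{nd} is bounded, then each $z_j$ shares both $v_j$ and $\kappa_j$ with another $z_h$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By \eqref{circle}, the velocities are distinct and all $\omega_j,\ell_j$ are nonzero. For $N=1$, condition \eqref{theta} forces $|z_1|=1$.

(b) In the coordinates $\log|z_j|,\arg z_j$, the points of the first quadrant that satisfy \eqref{theta} form a convex open subset of a hyperplane. The functions $v_j-v_h$ $(j\neq h)$, $\omega_j$ and $|\ell_j|^2$ are real analytic on it. By (a), none vanishes identically.

(c) The tracks are $v_jt\pm(2\kappa_j)^{-1}\log|t|$. By Theorem \ref{thm:blow}(a) and the remark after it, none of them can be simple.
\end{proof}

All examples in \cite{PC} have $\beta\neq0$, $|z_j|=1$ and real $b(z_j)$. So all those with $\delta\neq0$ blow up. For instance, the dark soliton that supplies the training data in \cite[Section 5]{PC} has $z_1=e^{i\pi/4}$, $b=1$, $\delta=1/100$ and $\beta=1$. Our formula gives the same expression as theirs:
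\[
q=\frac{1-2\sqrt2\,ie^{\xi}\sin(t/50)-e^{2\xi}}{1+2\sqrt2\,ie^{\xi}\cos(t/50)-e^{2\xi}},\qquad \xi=\sqrt2(x+4t).
\]
It has poles at $\xi=0$, $t\in25\pi+50\pi\mathbb Z$, far outside the training interval. Their rate $1/(50\pi)$ agrees with \eqref{count}.

\section{Bounded solutions from resonant eigenvalues}

Theorem \ref{thm:blow} suggests looking for bounded solutions whose eigenvalues share a track. We pair each eigenvalue with one of opposite frequency that is not its mirror point. For such a pair the coefficient $A$ can be large.

\subsection{Resonant pairs}

\begin{proposition}\label{prop:res}
Let $\delta\ne0$, $\beta\in\mathbb R$ and $K\ge1$. There are points $\zeta_{a1},\zeta_{a2}\in D_+$, $a=1,\dots,K$, with the following properties.
\begin{enumerate}
\item[(1)] Together with their mirror points they form $4K$ distinct points, and $\prod_a|\zeta_{a1}\zeta_{a2}|=1$.
\item[(2)] They have a common velocity $v$, and $\zeta_{a1},\zeta_{a2}$ have opposite nonzero frequencies.
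\item[(3)] $A_a:=A(\zeta_{a1},\zeta_{a2})$ satisfies $|A_a|\ge64$.
\item[(4)] $k_a:=k(\zeta_{a1})+k(\zeta_{a2})$ satisfies $|\re k_a|\le2\im k_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
A point of $D_+$ has velocity $v$ exactly when $\Omega=k(v+u)$ is real there, and its frequency is then $\Omega$. We have
\[
2\Omega(z)=\beta(z^3-z^{-3})+i\delta(z^2-z^{-2})+(v+3\beta)(z-z^{-1}),\qquad \Omega(1/z)=-\Omega(z).
\]

If $\beta=0$, take $v=0$, $\zeta_{a1}=L_ae^{i\pi/4}$ and $\zeta_{a2}=-1/\zeta_{a1}$, with distinct large $L_a>0$. The frequencies are $\mp\delta(L_a^2+L_a^{-2})/2$. Also $A_a=\lambda(\zeta_{a1})^2$ and $k_a=2k(\zeta_{a1})$. So (1)--(4) hold.

Next let $\mu=\delta/\beta>0$. Put $z=Z/\varepsilon$ and $v=\beta(g\varepsilon^{-2}-3)$, with $g,\varepsilon$ real. The equation $2\Omega=\beta a^3\varepsilon^{-3}$ becomes
\[
Z^3+gZ+i\mu\varepsilon Z^2-\varepsilon^2gZ^{-1}-i\mu\varepsilon^5Z^{-2}-\varepsilon^6Z^{-3}=a^3 .
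\]
At $g=\varepsilon=0$ it has the simple roots $ae^{2\pi i/3}$ and $a$. They extend to analytic functions $Z_{a1}(g,\varepsilon)$ and $Z_{a2}(g,\varepsilon)$. At the origin $\partial_g\log Z=-1/(3Z^2)$, so
\[
\partial_g\sum_a\log\Bigl|\frac{Z_{a1}}{Z_{a2}}\Bigr|=\sum_a\frac1{2a^2}>0 .
\]
By the implicit function theorem there is a real $g(\varepsilon)$, with $g(0)=0$, for which $\prod_a|Z_{a1}/Z_{a2}|=1$.

The root $Z_{a2}(g,0)$ is real, and $\partial_\varepsilon Z_{a2}=-i\mu/3$ at the origin. Hence $\im Z_{a2}(g(\varepsilon),\varepsilon)<0$ for small $\varepsilon>0$. So the points
\[
\zeta_{a1}=Z_{a1}/\varepsilon,\qquad \zeta_{a2}=\varepsilon/Z_{a2}
\]
lie in $D_+$ and satisfy (1) and (2). As $\varepsilon\to0$,
\[
\varepsilon^2|A_a|\to a^2/3,\qquad 2\varepsilon k_a\to a(e^{2\pi i/3}-1)=\sqrt3\,ae^{5\pi i/6}.
\]
This gives (3) and (4) for small $\varepsilon$.

If $\delta/\beta<0$, carry out the construction for $-\delta$ and replace each point $\zeta$ by $1/\zeta^*$. Since $\Omega_\delta(1/z^*)=-\Omega_{-\delta}(z)^*$, $k(1/z^*)=-k(z)^*$ and $A(1/z^*,1/s^*)=A(z,s)^*$, all four properties are preserved.
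\end{proof}

\subsection{Global bounded solutions}

\begin{theorem}\label{thm:exist}
Let $\delta\ne0$, $\beta\in\mathbb R$, and let $N\ge2$ be even. There are admissible data with $m_1=\dots=m_N=1$ for which $q$ is a bounded, real-analytic, nonconstant solution of \eqref{eq} on $\mathbb R^2$. For some $v$, it tends to $1$ as $|x-vt|\to\infty$, uniformly in $t$. For $N=2$, the function $q(x+vt,t)$ is periodic in $t$.
\end{theorem}

\begin{proof}
Let $N=2K$. Take as the $\zeta_j$ the points of Proposition \ref{prop:res} and their mirror points. Call $\{\zeta_{a1},\zeta_{a2}\}$ the $a$th block, and put $\xi=x-vt$. By Proposition \ref{prop:exp}, exactly,
\begin{equation}\label{simple}
\tau_\nu=\sum_J\ \prod_{h<j\in J}A_{hj}\prod_{j\in J}\zeta_j^{2\nu}W_j,\qquad W_j=c_je^{-2ik(\zeta_j)\xi-2i\omega_jt}.
\end{equation}
Here $c_j$ is $b(\zeta_j)$ times a nonzero number that depends only on the eigenvalues. We may therefore prescribe $c_j$ freely on the blocks. The values at the mirror points then follow from $b(-\zeta^*)=-1/b(\zeta)^*$.

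Let $J_a$ be the set of indices of the mirror points of all blocks, together with those of the blocks $1,\dots,a-1$. For $j$ in block $a$ and a large parameter $L$, choose
\[
c_j=A_a^{-1/2}e^{2ik(\zeta_j)aL}\prod_{h\in J_a}A_{hj}^{-1}.
\]
Up to factors independent of $L$, the modulus $|W_j|$ is $e^{2\kappa_j(\xi-aL)}$ on block $a$, and $e^{2\kappa_j(\xi+aL)}$ on its mirror image.

Let $\xi\ge0$. Let $aL$ be the nearest of $L,2L,\dots,KL$ to $\xi$, and put $y=\xi-aL$. Then $|W_j|\ge C^{-1}e^{cL}$ for $j\in J_a$, and $|W_j|\le Ce^{-cL}$ on the blocks after the $a$th, with $c,C>0$ independent of $L$. Let $\mathcal T$ be the term $J=J_a$ of $\tau_0$, and let $\Lambda_a=\max(1,|e^{-2ik_ay}|)$. From \eqref{simple},
\[
\tau_0=\mathcal T\bigl[1+w_1+w_2+A_aw_1w_2+O(e^{-cL})\Lambda_a\bigr],\qquad |\tau_{\pm1}|\le C|\mathcal T|\Lambda_a .
\]
Here $w_1,w_2$ are the functions $A_a^{-1/2}e^{-2ik(\zeta_j)y-2i\omega_jt}$ for the two points of block $a$. By (2), $A_aw_1w_2=e^{-2ik_ay}$ does not depend on $t$. By (3), $|w_1|+|w_2|\le\Lambda_a/4$.

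We claim that $|1+e^{-2ik_ay}|\ge\Lambda_a/2$. After dividing by the exponential if necessary, we may assume $y\le0$. If $2|y|\im k_a\le\pi/4$, then by (4) the exponential has nonnegative real part. Otherwise its modulus is at most $e^{-\pi/4}<1/2$. This proves the claim.

Hence $|\tau_0|\ge|\mathcal T|\Lambda_a/8$ for $L$ large, uniformly in $\xi\ge0$ and $t\in\mathbb R$. So $q$ and $r$ are real analytic and bounded for $\xi\ge0$. The reduction $q(x,t)=r^*(-x,-t)$ gives the same for $\xi\le0$.

The uniform limits and the periodicity for $K=1$ are read off from \eqref{simple}. Finally, \eqref{qr} gives $\int_{\mathbb R}(1-qr)\,dx=2\sum_{j=1}^{2N}\kappa_j>0$, so $q$ is not constant.
\end{proof}

Together with Corollary \ref{cor}(a), this shows that for $\beta\delta\ne0$ the least $N$ that supports a bounded nonconstant reflectionless solution is exactly $2$.

\section{Conclusion}

We have extended the simple- and double-pole solutions of \cite{PC} to poles of all orders and described their behavior at large times. For $\beta\delta\ne0$, the fate of a solution is governed by resonances in its discrete spectrum. A mirror pair that is alone on its track, with a drifting phase, forces unboundedness and generically produces an infinite train of blow-up points. Pairs with equal velocities and opposite frequencies can instead bind into bounded global solutions.

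Some questions remain open. We have not treated the asymptotics of multiple poles with $\ell_j=0$. For $b(z_j)=\pm i$ we have proved unboundedness, but not finite-time blow-up in general. We also do not know whether, for $\delta\neq0$, the criterion of Theorem \ref{thm:crit} can be met with a multiple pole, or with odd $N\ge3$.

\begin{thebibliography}{99}
\bibitem{AM} M. J. Ablowitz, Z. H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, Phys. Rev. Lett. 110 (2013) 064105.
\bibitem{ALM} M. J. Ablowitz, X.-D. Luo, Z. H. Musslimani, Inverse scattering transform for the nonlocal nonlinear Schr\"odinger equation with nonzero boundary conditions, J. Math. Phys. 59 (2018) 011501.
\bibitem{ZY} G. Zhang, Z. Yan, Inverse scattering transforms and soliton solutions of focusing and defocusing nonlocal mKdV equations with non-zero boundary conditions, Physica D 402 (2020) 132170.
\bibitem{ZTY} X.-F. Zhang, S.-F. Tian, J.-J. Yang, Inverse scattering transform and multiple high-order pole solutions for the nonlocal focusing and defocusing modified Korteweg--de Vries equation with the nonzero boundary conditions, arXiv:2109.02901.
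\bibitem{Yang} J. Yang, General $N$-solitons and their dynamics in several nonlocal nonlinear Schr\"odinger equations, Phys. Lett. A 383 (2019) 328--337.
\bibitem{RS} Y. Rybalko, D. Shepelsky, Global conservative solutions of the nonlocal NLS equation beyond blow-up, arXiv:2209.11261.
\bibitem{THL} W.-J. Tang, Z.-N. Hu, L. Ling, Bounded multi-soliton solutions and their asymptotic analysis for the reversal-time nonlocal nonlinear Schr\"odinger equation, Commun. Theor. Phys. 73 (2021) 105001.
\bibitem{WO} M. Wadati, K. Ohkuma, Multiple-pole solutions of the modified Korteweg--de Vries equation, J. Phys. Soc. Jpn. 51 (1982) 2029--2035.
\bibitem{Ol} E. Olmedilla, Multiple pole solutions of the non-linear Schr\"odinger equation, Physica D 25 (1987) 330--346.
\bibitem{Sch} C. Schiebold, Asymptotics for the multiple pole solutions of the nonlinear Schr\"odinger equation, Nonlinearity 30 (2017) 2930--2981.
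\bibitem{CF} J. Cen, A. Fring, Asymptotic and scattering behaviour for degenerate multi-solitons in the Hirota equation, Physica D 397 (2019) 17--24.
\bibitem{ZL} X. Zhang, L. Ling, Asymptotic analysis of high order soliton for the Hirota equation, arXiv:2008.12631.
\bibitem{WWH} G. Wang, X.-B. Wang, B. Han, Multiple pole solutions of the Hirota equation under nonzero boundary conditions by inverse scattering method, East Asian J. Appl. Math., doi:10.4208/eajam.2023-001.030523.
\bibitem{CCF} J. Cen, F. Correa, A. Fring, Integrable nonlocal Hirota equations, J. Math. Phys. 60 (2019) 081508.
\bibitem{ZZZX} Y. Zhuang, Y. Zhang, H. Zhang, P. Xia, Multi-soliton solutions for the three types of nonlocal Hirota equations via Riemann--Hilbert approach, Commun. Theor. Phys. 74 (2022) 115004.
\bibitem{PC} W.-Q. Peng, Y. Chen, $N$-double poles solutions for nonlocal Hirota equation with nonzero boundary conditions using Riemann--Hilbert method and PINN algorithm, arXiv:2111.12424.
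\bibitem{FT} L. D. Faddeev, L. A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, Berlin, 1987.
\bibitem{Po} C. P\"oppe, Construction of solutions of the sine-Gordon equation by means of Fredholm determinants, Physica D 9 (1983) 103--139.
\bibitem{ADM} T. Aktosun, F. Demontis, C. van der Mee, Exact solutions to the focusing nonlinear Schr\"odinger equation, Inverse Problems 23 (2007) 2171--2195.
\end{thebibliography}

\end{document}
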